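\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}

\title{Global Uniqueness and Optimal Stability for a Complex Coefficient from a Single Interior Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
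We study the identification of a complex coefficient $\gamma$ in $\nabla\cdot(\gamma A\nabla u)+\omega^2\rho u=0$ from one solution known throughout the domain. This is the scalar model of magnetic resonance elastography. We prove that in a dissipative, piecewise analytic and possibly discontinuous medium, every nonconstant solution determines $\gamma$ among all bounded measurable coefficients which agree with it where the input is applied. The admissibility assumption of Honda, McLaughlin and Nakamura is not needed. Uniqueness also holds for generic continuous or smooth $\gamma$, and for the system of viscoelasticity with known Poisson ratio. We prove a stability estimate of order $1/|\log\eps|$, locally on an open set of full measure. In dimension $n\ge3$ this order is optimal: for almost every medium, no input gives H\"older stability. In analytic media two generic inputs restore H\"older stability.
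\end{abstract}

\section{Introduction}

We begin with the class of media and the two problems attached to it. For $x,y\in\C^n$ we write $x\cdot y=\sum x_jy_j$.

\medskip
\noindent{\it Assumption 1:} $\Omega\subset\R^n$ $(n\ge2)$ is a bounded Lipschitz domain, $\omega\ge0$, and $A(x)$ is a bounded, uniformly positive Hermitian matrix. The functions $\gamma,\rho$ are bounded, $\Re\gamma$ and $\Im\gamma$ have positive lower bounds, $\Im\rho\le0$, and $\rho\neq0$ almost everywhere.

\medskip
For an input $g\in H^{1/2}(\partial\Omega)$ the forward problem is
\begin{equation}\label{fp}
\left\{\begin{array}{ll}
L_\gamma u:=\nabla\cdot(\gamma A\nabla u)+\omega^2\rho u=0&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
The imaginary part of its sesquilinear form is coercive on $H^1_0(\Omega)$, so it has exactly one solution $u\in H^1(\Omega)$.

\medskip
\noindent{\it The Inverse Problem:} Suppose that $A,\rho,\omega$ are known, and that $\gamma$ is known where the input is applied. Find $\gamma$ in $\Omega$ from the values of one solution $u$ in $\Omega$.

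\medskip
In magnetic resonance elastography (MRE) a scanner records a time harmonic shear wave $u$ inside the body (\cite{Mu}). The unknowns $\Re\gamma$ and $\Im\gamma$ are the storage and loss moduli of the tissue. The condition $\Im\gamma>0$ says that the tissue dissipates energy.

Let us recall what is known. Once $u$ is given, \eqref{fp} is a first order equation for $\gamma$. For real coefficients it is a transport equation, and stability was proved by Richter (\cite{Ri}) under a nondegeneracy condition, by Alessandrini (\cite{Al}) in the plane, and by Alessandrini, Di Cristo, Francini and Vessella (\cite{ADFV}) for Lipschitz coefficients in all dimensions. The last two estimates are of H\"older type and allow critical points. A real shear modulus in the Lam\'e system is treated in \cite{DFRV}, and stability estimates for other elastic models of MRE are given in \cite{AWZ}. Bal and Uhlmann (\cite{BU}) reconstruct complex coefficients from suitably chosen solutions, whose number grows with $n$.

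The closest earlier work is that of Honda, McLaughlin and Nakamura (\cite{HMN}). For complex, piecewise analytic $C^1$ coefficients and one measurement, they proved H\"older stability for \emph{admissible} pairs $(\gamma_1,\gamma_2)$. This means that, outside a set of $(n-1)$-dimensional measure zero, $\gamma_2-\gamma_1$ avoids finitely many rays which cut $\C$ into sectors of opening less than $\pi$. The condition concerns the unknown difference, and it is violated near any nondegenerate zero of that difference. Jiang and Nakamura (\cite{JN}) note that a complete uniqueness and stability theory is lacking.

We shall show that uniqueness holds without admissibility, while the H\"older estimate has to be replaced by a logarithmic one. We allow jumps, edges and corners, so piecewise constant media on polyhedral meshes are included. Below, $H_d$ is the $d$-dimensional Hausdorff measure.

\begin{definition}{\rm(Piecewise Analytic)}
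Fix a compact set $\Sigma\subset\overline\Omega$ with $H_{n-2}(\Sigma)<\infty$ and a closed embedded analytic hypersurface $S$ of $\Omega\setminus\Sigma$. Either may be empty. Put $\Omega'=\Omega\setminus(S\cup\Sigma)$. We call a function piecewise analytic if it is analytic in $\Omega'$ and, near each point of $S$, its restriction to either side of $S$ has an analytic extension across $S$.
\end{definition}

We denote the true coefficient by $\gamma_1$, the input by $g_1$, and the solution by $u_1$.

\medskip
\noindent{\it Assumption 2:} $A,\rho,\gamma_1$ satisfy Assumption 1 and are piecewise analytic, and $u_1$ is not constant. For $\omega>0$ the last condition just means $g_1\not\equiv0$.

\medskip
\noindent{\it Assumption 3:} $N\subset\R^n$ is an open set containing $\supp g_1$. The set $\Gamma$ on which the coefficient is known is one of the following.
\begin{itemize}
\item[(a)] $\Gamma=N\cap\Omega$.
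\item[(b)] $\Gamma=N\cap\partial\Omega$. In this case each point of $\Gamma\setminus\Sigma$ has a neighborhood disjoint from $S$ in which $\partial\Omega$ and $g_1$ are analytic, and to which $A,\rho,\gamma_1$ extend analytically.
\end{itemize}

The solution $u_1$ is then piecewise analytic, and in case (b) it extends analytically across $\Gamma\setminus\Sigma$. This is the analytic regularity, up to an analytic boundary, of solutions of coercive elliptic problems with analytic coefficients and data (\cite{MN}, \cite{CDN}). At $S$ it is applied after reflecting one side onto the other, as in \cite{HMN}.

Throughout, $\gamma_2\in L^\infty(\Omega)$ is any complex function and $u_2\in H^1(\Omega)$ is any weak solution of $L_{\gamma_2}u_2=0$. We measure the error in the data by
$$
\mathcal E=\|\gamma_2-\gamma_1\|_{L^\infty(\Gamma)}+\|u_2-u_1\|_{W^{1,1}(\Omega)}.
$$

\begin{theorem}{\rm(Main Theorem)}\label{main}
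Let Assumptions 1, 2 and 3 hold.
\begin{enumerate}
\item If $u_2=u_1$ in $\Omega$ and $\gamma_2=\gamma_1$ on $\Gamma$, then $\gamma_2=\gamma_1$ almost everywhere in $\Omega$. In case {\rm(b)} the hypothesis on $\Gamma$ means that $\gamma_2-\gamma_1$ tends to zero at each point of $\Gamma\setminus\Sigma$.
\item There is an open set $\Omega_*\subset\Omega$ of full measure with the following property. For every compact $K\subset\Omega_*$ and $M>0$ there is a constant $C$, independent of $\gamma_2$ and $u_2$, such that
\begin{equation}\label{log}
\|\gamma_2-\gamma_1\|_{L^\infty(K)}\le\frac{C}{|\log\eps|}
\end{equation}
whenever $\|\gamma_2-\gamma_1\|_{W^{1,\infty}(\Omega)}\le M$, $\mathcal E\le\eps$ and $0<\eps\le1/2$.
\end{enumerate}
\end{theorem}

For a typical coefficient, uniqueness does not require analyticity.

\begin{corollary}\label{baire}
Let $A,\rho$ be as in Assumption 2 and let $m\in\{0,1,\dots,\infty\}$. For all $\gamma_1$ in a residual subset of $\{\gamma\in C^m(\overline\Omega):\Re\gamma>0,\ \Im\gamma>0\}$ the following holds. If $\gamma_2\in L^\infty(\Omega)$ equals $\gamma_1$ near $\partial\Omega$, and $L_{\gamma_1}u=L_{\gamma_2}u=0$ for some nonconstant $u\in H^1(\Omega)$, then $\gamma_2=\gamma_1$.
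\end{corollary}

We turn to optimality. Write $A\nabla u_1=X+iY$ with real vector fields $X,Y$, and let $[X,Y]$ be their Lie bracket.

\begin{definition}{\rm(Exponential Instability)}
The measurement $u_1$ is exponentially unstable at $p\in\Omega$ if for every integer $m\ge1$ there are $c>0$ and, for all large $\lambda$, polynomials $\psi_\lambda$ such that $\gamma_2=\gamma_1+\psi_\lambda$ satisfies Assumption 1 and
$$
\|\psi_\lambda\|_{C^m(\overline\Omega)}\le1,\qquad|\psi_\lambda(p)|\ge c\lambda^{-m},\qquad
\|\psi_\lambda\|_{L^\infty(\Gamma)}+\|u_2-u_1\|_{H^1(\Omega)}\le e^{-c\lambda}.
$$
Here $u_2$ solves \eqref{fp} with $\gamma_2$ and the same input $g_1$.
\end{definition}

At such a point the order in \eqref{log} cannot be improved, and no a priori bound in any $C^m$ gives a H\"older estimate.

\begin{theorem}{\rm(Instability)}\label{instab}
\begin{enumerate}
\item Let Assumptions 1, 2 and 3 hold and let $p\in\Omega'\setminus\overline\Gamma$. If $[X,Y](p)$ is not a real linear combination of $X(p)$ and $Y(p)$, then $u_1$ is exponentially unstable at $p$.
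\item Let $n\ge3$ and let $A,\rho,\gamma_0$ be piecewise analytic and satisfy Assumption 1. There is $k=k(n)$ such that the following holds for almost every complex polynomial $P$ of degree at most $k$ for which $\gamma_1=\gamma_0+P$ satisfies Assumption 1. For every nonconstant solution $u_1$, the fields $X,Y,[X,Y]$ are linearly independent on a dense open subset of $\Omega'$.
\end{enumerate}
\end{theorem}

Thus, for almost every medium, the instability cannot be avoided by a good choice of the input. The next theorem gives the exact global rate for a generic input, and shows that one more measurement removes the instability.

\begin{theorem}{\rm(Generic Inputs)}\label{generic}
Let $n\ge3$ and let Assumption 1 hold for $\gamma_1$. Suppose that $\partial\Omega$ is analytic, $A,\rho,\gamma_1$ are analytic near $\overline\Omega$, and $\Gamma=\partial\Omega$. There is a finite dimensional space $E$ of analytic inputs such that, for all analytic inputs $g,g'$, the following hold.
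\begin{enumerate}
\item For almost every $g_1\in g+E$ the estimate \eqref{log} holds with $K=\overline\Omega$, and $u_1$ is exponentially unstable at some point.
\item For almost every $(g_1,g_1')\in(g+E)\times(g'+E)$ and every $M>0$ there are $C,\alpha>0$ such that
$$
\|\gamma_2-\gamma_1\|_{L^\infty(\Omega)}\le C\big(\mathcal E+\|u_2'-u_1'\|_{W^{1,1}(\Omega)}\big)^\alpha
$$
whenever $\|\gamma_2-\gamma_1\|_{W^{1,\infty}(\Omega)}\le M$. Here $u_1'$ solves \eqref{fp} with $\gamma_1,g_1'$, and $u_2'\in H^1(\Omega)$ is any solution of $L_{\gamma_2}u_2'=0$.
\end{enumerate}
\end{theorem}

\noindent{\it Remark:}

\noindent(i) For an arbitrary input we do not obtain an explicit rate on all of $\Omega$. Since $\Omega_*$ is dense, \eqref{log} does give $\|\gamma_2-\gamma_1\|_{L^\infty(\Omega)}\le\delta+C_\delta/|\log\eps|$ for every $\delta>0$. Also, the interior estimate of \cite{HMN} uses only the boundary values of $\gamma$, even when $\partial\Omega$ or $g_1$ is not piecewise analytic. In that situation we need $\gamma$ in an arbitrarily thin layer, as in case (a).

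\noindent(ii) Uniqueness can fail when $\Im\gamma_1=0$. Take $n=2$, $A=I$, $\gamma_1=\rho=\omega=1$, and $u_1=J_1(r)e^{i\varphi}$ in polar coordinates. Let $1<r_1<r_2$ be consecutive critical points of the Bessel function $J_1$. The function $\psi=f(r)e^{-ik\varphi}$ satisfies $\nabla\cdot(\psi\nabla u_1)=0$ if $f'J_1'=(1-k/r^2)J_1f$. On $(r_1,r_2)$ a nonzero solution $f$ behaves near $r_j$ like $|r-r_j|^{(k-r_j^2)/(r_j^2-1)}$. For a large integer $k$ its extension by zero is $C^1$. In a disc of radius greater than $r_2$, all the coefficients $1+\delta\psi$ then agree near the boundary and share the solution $u_1$.

\medskip
The difference $\gamma_2-\gamma_1$ solves a first order equation along the \emph{complex} vector field $X+iY$. For analytic fields, Holmgren's theorem propagates zeros along the integral curves of $X$ and $Y$, as shown by Bony and Zachmanoglou (\cite{Bo}, \cite{Za}). The main new point is that dissipation forces almost every point to be connected to $\Gamma$ by such curves. The points which are not connected form a set into which no energy flows, and such a set cannot dissipate any.

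The other arguments adapt known ideas. Quantitative forms of Holmgren's theorem go back to John (\cite{Jo}). Propagating only a Gaussian regularization, so that the logarithm is lost just once, is the method of \cite{BKL} and \cite{LL}. Our test functions are Gaussians of first integrals, as in \cite{BT}. We give full proofs because interfaces must be crossed. The instability is a form of Lewy's nonsolvability phenomenon (\cite{Le}), and uses H\"ormander's complex phase (\cite{Ho}). The genericity of the bracket condition for unconstrained pairs of vector fields is due to Lobry (\cite{Lo}).

The paper is arranged in the following way. Section 2 propagates smallness from $\Gamma$, Section 3 shows that almost every point is reached, and Section 4 completes the proofs of the Main Theorem and its corollary. Sections 5 and 6 prove Theorems \ref{instab} and \ref{generic}. Section 7 treats the system of viscoelasticity. Two local lemmas are proved in the Appendix.

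\section{Key identity and propagation of smallness}

Set
$$
\psi=\gamma_2-\gamma_1,\qquad b=A\nabla u_1,\qquad\sigma=\gamma_1b,
$$
and extend $\psi$ by zero outside $\Omega$. We have $\nabla\cdot\sigma=-\omega^2\rho u_1$, so the normal component $\sigma\cdot\nu$ is continuous across $S$. Let $O=\Omega\setminus\Sigma$ in case (a), and $O=(\Omega\cup N)\setminus\Sigma$ in case (b). The field $b$ is bounded on $K\cap\Omega$ for each compact $K\subset O$.

Subtracting the two weak equations gives the key identity of \cite{HMN}:
\begin{equation}\label{key}
\int_\Omega\psi\,b\cdot\nabla\phi=-\int_\Omega\gamma_2A\nabla(u_2-u_1)\cdot\nabla\phi+\omega^2\int_\Omega\rho(u_2-u_1)\phi\qquad(\phi\in H^1_0(\Omega)).
\end{equation}

\begin{lemma}\label{weak}
Let $\phi$ be a Lipschitz function supported in a compact set $K\subset O$. Under the hypotheses of part 1 of the Main Theorem, $\int\psi\,b\cdot\nabla\phi=0$. Under those of part 2,
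$$
\Big|\int\psi\,b\cdot\nabla\phi\Big|\le C_{K,M}\,\eps^{1/2}\|\phi\|_{W^{1,\infty}}.
$$
\end{lemma}

\begin{proof}
Case (a) is immediate from \eqref{key}. In case (b) let $d(x)=\dist(x,\partial\Omega)$, let $0<h\le1$, and apply \eqref{key} to $\phi\min\{1,(d/h-1)_+\}$. This bounds the integral by
$$
Ch^{-1}\Big(\|u_2-u_1\|_{W^{1,1}(\Omega)}+\int_{K\cap\{d<2h\}}|\psi|\Big)\|\phi\|_{W^{1,\infty}}.
$$
The set $K\cap\{d<2h\}$ has measure $O(h)$, and $K\cap\partial\Omega\subset\Gamma\setminus\Sigma$. In part 1, $\psi$ tends to zero uniformly on this set as $h\to0$. In part 2 it is bounded there by $\eps+2Mh$ for small $h$, and we take $h=\eps^{1/2}$. If $\eps$ is not small, the estimate is trivial.
\end{proof}

It is convenient to express quantitative statements through sequences. On $\R^d$, and on $\C^d$, let $G_\lambda(z)=(\lambda/\pi)^{d/2}e^{-\lambda z\cdot z}$. Let $(\psi_k)$ be bounded in $L^\infty(\R^n)$, and fix numbers $\mu_k\to\infty$.

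\begin{definition}{\rm(Negligible Sequence)}
The sequence $(\psi_k)$ is negligible at $p$ if there are $a,c>0$ and a neighborhood of $p$ in which $|G_{a\mu_k}*\psi_k|\le e^{-c\mu_k}$ for all large $k$.
\end{definition}

The set of such points is open. The property depends only on the values of $\psi_k$ near $p$, because
\begin{equation}\label{tail}
\int_{|x|\ge\delta}G_\lambda\le Ce^{-\lambda\delta^2/2}.
\end{equation}
We call $(\psi_k)$ an \emph{approximate solution} in an open set $V$ if, for every compact $K\subset V$ and every Lipschitz $\phi$ supported in $K$,
\begin{equation}\label{approx}
\Big|\int\psi_k\,b\cdot\nabla\phi\Big|\le C_Ke^{-\mu_k}\|\phi\|_{W^{1,\infty}}.
\end{equation}
The next two lemmas are proved in the Appendix. In the first, $b$ may be any field with the stated properties.

\begin{lemma}{\rm(Crossing a Hypersurface)}\label{cross}
Let an analytic hypersurface through $p$, with normal $\nu$ at $p$, divide a neighborhood $V$ of $p$ into open sides $V^\pm$. Suppose that the restrictions $b^\pm$ of $b$ to $V^\pm$ extend analytically to $V$, and that $b^\pm(p)\cdot\nu\ne0$. If an approximate solution in $V$ is negligible at every point of $V^-$, then it is negligible at every point of $V^+$ close to $p$. If $b$ is analytic in $V$, it is also negligible at $p$.
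\end{lemma}

\begin{lemma}{\rm(Pointwise Bound)}\label{point}
Suppose that $(\psi_k)$ is negligible at $p$, and that $|\psi_k(x)-\psi_k(y)|\le M(|x-y|+\mu_k^{-1})$ in a fixed neighborhood of $p$. Then $|\psi_k|\le C/\mu_k$ in a fixed neighborhood of $p$ for all large $k$.
\end{lemma}

A \emph{flux line} is an integral curve in $\Omega'$ of one of the real fields $\Re(\zeta\sigma)$, $\zeta\in\C$, continued across $S$ wherever it meets $S$ transversally. Since $\sigma\cdot\nu$ is continuous, the continuation is well defined and depends continuously on the initial point.

\begin{definition}{\rm(Accessible Point)}
A point of $\Omega'$ is accessible if it is joined to $\Gamma$ by finitely many arcs of flux lines, with junctions in $\Omega'$. In case {\rm(a)} the path ends in $\Gamma\cap\Omega'$, and may be constant. In case {\rm(b)} it ends on $\Gamma\setminus\Sigma$ and meets it transversally. The set of accessible points is denoted by $\Omega_*$.
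\end{definition}

By continuous dependence on the initial point, $\Omega_*$ is open.

\begin{proposition}\label{prop}
Let $(\psi_k)$ be an approximate solution in $O$ which vanishes outside $\Omega$. In case {\rm(a)} assume also that $|\psi_k|\le e^{-\mu_k}$ on $\Gamma$. Then $(\psi_k)$ is negligible at every point of $\Omega_*$.
\end{proposition}

\begin{proof}
We use Bony's theorem (\cite[Th\'eor\`eme 2.1]{Bo}). Let $F$ be closed in an open set $D$, and let $W$ be a locally Lipschitz real vector field in $D$. Suppose that whenever an open ball in $D\setminus F$ has a point $p\in F$ on its boundary, $W(p)$ is tangent to the ball. Then every integral curve of $W$ which meets $F$ lies in $F$.

Let $F$ be the set of points of $D=\Omega'$ where $(\psi_k)$ is not negligible. If a ball touches $F$ at $p$ as above, Lemma \ref{cross} shows that $b(p)\cdot\nu=0$. Hence $F$ and $U=\Omega'\setminus F$ are invariant under the local flows of all the fields $\Re(\zeta\sigma)$ in $\Omega'$.

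Suppose that a flux line comes from $U$ and crosses $S$ at $p$. Since $U$ is open and invariant, the neighboring flux lines show that $U$ contains a one-sided neighborhood of $p$. By Lemma \ref{cross}, $U$ also contains the other side near $p$. Thus a flux line which meets $U$ stays in $U$, apart from its crossings of $S$.

In case (a), $U$ contains $\Gamma\cap\Omega'$ by \eqref{tail}. In case (b), let a flux line meet $\Gamma\setminus\Sigma$ transversally at $p$. Apply Lemma \ref{cross} to the analytic extension of $b$, with $V^-$ the exterior side, where $\psi_k=0$. It shows that $U$ contains all points of $\Omega$ near $p$. In both cases $\Omega_*\subset U$.
\end{proof}

\section{The trapped set of $u_1$}

We call $Z=\Omega'\setminus\Omega_*$ the trapped set. A flux line which meets $Z$ stays in $Z$, apart from its crossings of $S$. Although we know nothing about the regularity of $Z$, we can integrate by parts over it with no boundary term.

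\begin{lemma}{\rm(No Flux into the Trapped Set)}\label{flux}
For every $\phi\in C_c^\infty(O)$,
$$
T(\phi):=\int_Z\big(\sigma\cdot\nabla\phi-\omega^2\rho u_1\phi\big)=0.
$$
\end{lemma}

\begin{proof}
Let $S'=S$ in case (a), and $S'=S\cup(\Gamma\setminus\Sigma)$ in case (b). For real $\phi$ and $W=\Re(\zeta\sigma)$ we have
\begin{equation}\label{ReT}
\Re\big(\zeta T(\phi)\big)=\int_Z\big(W\cdot\nabla\phi+\phi\,\nabla\cdot W\big).
\end{equation}

\noindent{\it Case 1: Points outside $S'$.} Let $\phi\in C_c^\infty(\Omega')$ and let $\Phi_s$ be the local flow of $W$. Since $Z$ is invariant, $\int_Z(\phi\circ\Phi_s)\det D\Phi_s$ is independent of $s$ for small $s$. Its derivative at $s=0$ is \eqref{ReT}. Hence the distribution $T$ on $O$ is supported in $S'$.

\medskip
\noindent{\it Case 2: Points $p\in S'$ where $\sigma\cdot\nu\ne0$.} If $p\in\Gamma\cap\partial\Omega$, all nearby points of $\Omega$ are accessible, so $T=0$ near $p$. Let $p\in S$, and choose $\zeta$ so that $W$ is transversal at $p$. Following the flux line of $W$ from $y\in S$ for time $s$ gives coordinates $(s,y)$ near $p$, smooth on each side of $S$. Their Jacobian $J$ satisfies $\partial_sJ=J\,\nabla\cdot W$ for $s\ne0$. It is continuous at $s=0$, because $W\cdot\nu$ is. The indicator function of $Z$ does not depend on $s\neq0$. So for $\phi$ supported near $p$, \eqref{ReT} equals
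$$
\int 1_Z(y)\int\partial_s(J\phi)\,ds\,dy=0.
$$
This holds for an open set of $\zeta$, and therefore $T=0$ near $p$.

\medskip
\noindent{\it Case 3: The remaining points.} Let $\phi$ be supported near a point of $S'$, let $t$ be the signed distance to $S'$ there, and let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. By Case 1, $T(\phi)=T(\phi\chi(t/h))$. Letting $h\to0$, we obtain
$$
|T(\phi)|\le C\int_{S'}|\phi|\,|\sigma\cdot\nu|\,dH_{n-1}.
$$
Thus $T$ is a measure, absolutely continuous with respect to $|\sigma\cdot\nu|\,dH_{n-1}$ on $S'$. By Case 2 it vanishes where $\sigma\cdot\nu\ne0$. Hence $T=0$.
\end{proof}

\begin{lemma}\label{ucp}
The gradient of $u_1$ is nonzero almost everywhere.
\end{lemma}

\begin{proof}
Otherwise, by analyticity, $u_1$ equals a constant $c$ on a component of $\Omega'$. If $\omega>0$ the equation gives $c=0$, so $u_1-c$ is a solution in every case. If it vanishes on one side of a point of $S$, its Cauchy data vanish on the other side. It then vanishes there too, by uniqueness in the Cauchy--Kovalevskaya theorem. Since $\Omega\setminus\Sigma$ is connected, $u_1\equiv c$, contrary to Assumption 2.
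\end{proof}

\begin{proposition}\label{null}
The trapped set has measure zero.
\end{proposition}

\begin{proof}
The functional $T$ is continuous on $H^1(\Omega)$. A compact set of finite $H_{n-2}$ measure has zero capacity, so $C_c^\infty(D\setminus\Sigma)$ is dense in $H_0^1(D)$ for every open set $D$. Choose $\tau\in C_c^\infty(N)$ equal to $1$ near $\supp g_1$. Then $(1-\tau)\overline{u_1}\in H^1_0(\Omega)$, and $T$ vanishes on this function by Lemma \ref{flux}. We also have $T(\tau\overline{u_1})=0$. In case (a) this is because $Z\cap N=\emptyset$. In case (b) it is because $\tau\overline{u_1}$ is the restriction of a function in $H_0^1(N)$.

Therefore $T(\overline{u_1})=0$, and its imaginary part reads
\begin{equation}\label{energy}
\int_Z\Big(\Im\gamma_1\;A\nabla u_1\cdot\overline{\nabla u_1}-\omega^2\Im\rho\;|u_1|^2\Big)=0.
\end{equation}
The integrand is at least $c|\nabla u_1|^2$ with $c>0$. By Lemma \ref{ucp}, $Z$ has measure zero.
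\end{proof}

\section{Completion of the proof of the Main Theorem}

By Proposition \ref{null}, $\Omega_*$ has full measure in $\Omega$.

For part 1 take $\psi_k=\psi$ and $\mu_k=k$. By Lemma \ref{weak} and Proposition \ref{prop}, each point of $\Omega_*$ has a neighborhood in which $G_{ak}*\psi\to0$ for some $a>0$. Since $G_{ak}*\psi\to\psi$ in $L^1$, we get $\psi=0$ almost everywhere.

Suppose that part 2 fails for some $K$ and $M$. Then there are differences $\psi_k$ and numbers $\eps_k$ which satisfy its hypotheses, with
$$
\|\psi_k\|_{L^\infty(K)}\ge k/|\log\eps_k|.
$$
The left side is at most $M$, so $\mu_k:=\frac12|\log\eps_k|\to\infty$. By Lemma \ref{weak} and Proposition \ref{prop}, $(\psi_k)$ is negligible at every point of $K$. Lemma \ref{point} and a finite covering give $\|\psi_k\|_{L^\infty(K)}\le C/\mu_k$ for large $k$. This is a contradiction, and the Main Theorem is proved.

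\begin{proof}[Proof of Corollary \ref{baire}]
Let $\Omega_j=\{x\in\Omega:\dist(x,\partial\Omega)\ge1/j\}$. Let $B_j$ be the set of coefficients $\gamma$ in the given class for which there are $u$ and $\psi$ with
$$
L_\gamma u=0,\qquad\|u\|_{H^1(\Omega)}\le1,\qquad\|\nabla u\|_{L^2(\Omega_j)}\ge1/j,
$$
$$
\nabla\cdot(\psi A\nabla u)=0,\qquad\supp\psi\subset\Omega_j,\qquad\|\psi\|_{L^\infty}\le1,\qquad\|\psi\|_{H^{-1}(\Omega)}\ge1/j.
$$
After rescaling $u$ and $\gamma_2-\gamma_1$, every $\gamma_1$ for which the conclusion fails lies in some $B_j$.

Each $B_j$ is closed. Indeed, along a uniformly convergent sequence of coefficients, a subsequence of the solutions converges weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. By Caccioppoli's inequality it converges strongly in $H^1_{\rm loc}(\Omega)$. A further subsequence of the functions $\psi$ converges weakly-$*$ in $L^\infty$, hence strongly in $H^{-1}(\Omega)$. All the conditions pass to the limit.

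By the Main Theorem in case (a), $B_j$ contains no polynomial. Since polynomials are dense, $B_j$ is nowhere dense.
\end{proof}

\section{Instability of a single measurement}

We first recall H\"ormander's construction (\cite{Ho}), which is short for a vector field.

\begin{lemma}\label{phase}
Let $b=X+iY$ be analytic near $p$, with $[X,Y](p)\notin\R X(p)+\R Y(p)$. Then there is an analytic function $\Phi$ near $p$ such that
$$
b\cdot\nabla\Phi=0,\qquad\Phi(p)=0,\qquad\Im\Phi(x)\ge c|x-p|^2\quad(c>0).
$$
\end{lemma}

\begin{proof}
The hypothesis implies $b(p)\ne0$, and it is preserved when $b$ is multiplied by a nonvanishing function. After such a multiplication and an affine change of coordinates, we may assume
$$
p=0,\qquad b=\partial_t+\beta(t,y)\cdot\partial_y,\qquad\beta(0)=i\delta e_1,\qquad\delta\in\{0,1\}.
$$
The Cauchy--Kovalevskaya theorem gives first integrals $w=(w_1,\dots,w_{n-1})$ with $w(0,y)=y$. Their linear part is $y-i\delta te_1$.

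Choose a real covector $\xi$ which annihilates $X(0)$ and $Y(0)$ and has $\xi\cdot[X,Y](0)<0$. Then $\xi=(0,\eta)$ with $\delta\eta_1=0$. Write $\eta\cdot w=f+iq$ with $f,q$ real, so that $df(0)=\xi$ and $dq(0)=0$. The equation $(X+iY)(f+iq)=0$ says that $Xq=-Yf$ and $Yq=Xf$. Hence
$$
(\partial_t^2+\delta\partial_{y_1}^2)q(0)=(X^2+Y^2)q(0)=-\xi\cdot[X,Y](0)>0.
$$
If $\delta=0$, the Hessian of $q$ is positive on the $t$ axis, and we put $z=0$. If $\delta=1$, the quadratic part of $\Im(zw_1^2)$, $z\in\C$, is an arbitrary harmonic quadratic form in $(t,y_1)$. We choose $z$ so that the Hessian of $q+\Im(zw_1^2)$ is positive definite on that plane. In both cases
$$
\Phi=\eta\cdot w+zw_1^2+iR\sum_{j>\delta}w_j^2
$$
has the required properties for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{instab}]
{\it Part 1.} Take $\Phi$ from Lemma \ref{phase}. By the Cauchy--Kovalevskaya theorem there is an analytic $a$ near $p$ with $\nabla\cdot(ab)=0$ and $a(p)=1$. Let $\chi$ be a smooth cutoff, equal to $1$ near $p$ and supported in a small ball in $\Omega'\setminus\overline\Gamma$. Put
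$$
\widetilde\psi_\lambda=c_0\lambda^{-m}\chi ae^{i\lambda\Phi}.
$$
For small $c_0>0$ and $\lambda\ge1$ its $C^m$ norm is at most $1/2$. Moreover
$$
\nabla\cdot(\widetilde\psi_\lambda b)=c_0\lambda^{-m}(b\cdot\nabla\chi)ae^{i\lambda\Phi}=O(e^{-c\lambda}).
$$
Let $\psi_\lambda$ be a polynomial within $e^{-\lambda}$ of $\widetilde\psi_\lambda$ in $C^m(\overline\Omega)$. It has the required $C^m$ norm and the required sizes at $p$ and on $\Gamma$. Since $\psi_\lambda\to0$ uniformly, $\gamma_2=\gamma_1+\psi_\lambda$ satisfies Assumption 1 with uniform constants. The function $u_2-u_1\in H_0^1(\Omega)$ solves
\begin{equation}\label{diff}
L_{\gamma_2}(u_2-u_1)=-\nabla\cdot(\psi_\lambda b).
\end{equation}
The right side is exponentially small in $H^{-1}(\Omega)$. By coercivity, $u_2-u_1$ is exponentially small in $H^1(\Omega)$.

\medskip
\noindent{\it Part 2.} Suppose that for some nonconstant solution $u_1$ the fields $X,Y,[X,Y]$ are dependent throughout a ball in $\Omega'$. By Lemma \ref{ucp} we may shrink the ball so that $b\ne0$ and $X,Y$ span a distribution of constant rank one or two. In both cases the distribution is involutive. Since $n\ge3$, the Frobenius theorem gives, in a smaller ball, a smooth \emph{real} function $w$ with
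\begin{equation}\label{first}
A\nabla u_1\cdot\nabla w=0,\qquad\nabla w\ne0.
\end{equation}
This ball contains a point $x$ of a countable dense subset of $\Omega'$ fixed in advance. We show that the $k$-jet of $\gamma_1$ at $x$ lies in a null set which depends only on $x,A,\rho,\omega$.

Let $d_n(k)=\binom{n+k}{n}$. Regard \eqref{first} as a first order equation for $u_1$. Some component, say the $j$-th, of $A^T\nabla w(x)$ is nonzero. Solve for $\partial_ju_1$ and differentiate up to $k$ times. By induction on the number of derivatives in the $j$-th variable, the $(k+1)$-jet of $u_1$ at $x$ is a rational function of two things: the $(k+1)$-jet of $w$, and the $(k+1)$-jet of the restriction of $u_1$ to the $j$-th coordinate hyperplane through $x$.

Next, some component $b_l(x)$ is nonzero, and
$$
b\cdot\nabla\gamma_1+(\nabla\cdot b)\gamma_1+\omega^2\rho u_1=0.
$$
In the same way, the $k$-jet of $\gamma_1$ is a rational function of the $(k+1)$-jet of $u_1$ and of the $k$-jet of the restriction of $\gamma_1$ to the $l$-th coordinate hyperplane through $x$.

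So the $k$-jet of $\gamma_1$ lies in the image of one of $n^2$ fixed smooth maps, each defined on an open set of real dimension
$$
d_n(k+1)+2d_{n-1}(k+1)+2d_{n-1}(k)=d_n(k)+O(k^{n-1}).
$$
The space of complex $k$-jets has real dimension $2d_n(k)$, which is greater for a large $k=k(n)$. The images are therefore null sets. The map taking $P$ to the $k$-jet of $\gamma_0+P$ at $x$ is an affine isomorphism. Taking the union over the countably many points $x$, we find that the exceptional polynomials form a null set.
\end{proof}

In the setting of \cite{HMN}, the coefficients are $C^1$, the boundary is $C^2$ and $u_1\in H^2(\Omega)$. The right side of \eqref{diff} is then exponentially small in $L^2(\Omega)$, and $u_2-u_1$ is exponentially small in $H^2(\Omega)$. Hence the H\"older estimate of \cite{HMN}, which uses the $W^{2,1}$ norm of the data, also fails without admissibility.

\section{Global stability for generic inputs}

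In this section we work under the hypotheses of Theorem \ref{generic}. Solutions with analytic inputs extend analytically past $\partial\Omega$. Fix a connected open neighborhood $\Omega_0$ of $\overline\Omega$ in which $L_{\gamma_1}$ is elliptic with analytic coefficients.

By Malgrange's approximation theorem (\cite{Ma}), every solution in a ball compactly contained in $\Omega_0$ is a $C^\infty_{\rm loc}$ limit of solutions in $\Omega_0$. Hence the solutions in $\Omega_0$ realize all $2n$-jets of local solutions at any given point. By the Cauchy--Kovalevskaya theorem, the dimension of this space of jets is the same at all points. By compactness there is a finite dimensional complex space $\mathcal V$ of solutions in $\Omega_0$ which realizes all these jets at every $x\in\overline\Omega$. We let $E$ be the space of boundary values of $\mathcal V$.

The Cauchy--Kovalevskaya theorem also shows that every homogeneous polynomial annihilated by the frozen principal part is the leading term of a local solution. So, if $x\in\overline\Omega$, $0\le j<2n$, $z\in\C$, and $\eta\in\C^n$ satisfies $A(x)\eta\cdot\eta=0$, there is $h\in\mathcal V$ with
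\begin{equation}\label{jet}
h(x+y)=\frac{z\,(\eta\cdot y)^{j+1}}{(j+1)!}+O(|y|^{j+2}).
\end{equation}
The quadratic form $A(x)\eta\cdot\eta$ is nondegenerate and $n\ge3$. Its null cone is therefore irreducible, and is not contained in a finite union of hyperplanes. We write $(\ad X)Y=[X,Y]$.

\begin{lemma}\label{brackets}
Let $u,u'$ be solutions near $\overline\Omega$. For $v,v'\in\mathcal V$ put $b=X+iY=A\nabla(u+v)$ and $b'=A\nabla(u'+v')$.
\begin{enumerate}
\item For almost every $v$, the fields $X,Y$ and their iterated brackets span $\R^n$ at every point of $\overline\Omega$.
\item For almost every $(v,v')$, the fields $(\ad b)^jb'$, $0\le j<2n$, span $\C^n$ at every point of $\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following consequence of the implicit function theorem. Let $F(s,v)\in\R^d$ be smooth, with $s$ in a manifold of dimension less than $d$. Then the zeros of $F$ at which $\partial_vF$ is onto project to a null set of $v$. Applied to $F=b(x)\in\R^{2n}$, this shows that for almost every $v$ the field $b$ has no zero in $\overline\Omega$.

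For $x\in\overline\Omega$ with $X(x)\ne0$ and a real unit vector $\xi$, consider
$$
F_j=\xi\cdot(\ad X)^jY(x)\qquad(0\le j<2n).
$$
Vary $v$ in the direction \eqref{jet}. The variation $\dot X+i\dot Y$ of $b$ vanishes to order $j$ at $x$, so $F_i$ does not change for $i<j$. For $j\ge1$ the derivative of $F_j$ is
$$
\xi\cdot\partial_X^{j-1}(\partial_X\dot Y-\partial_Y\dot X)=\Im\big[z\,(X\cdot\eta)^{j-1}(\overline b\cdot\eta)(\xi\cdot A\eta)\big],
$$
with all coefficients frozen at $x$. For $j=0$ it is $\Im[z\,\xi\cdot A\eta]$. These numbers are nonzero for a suitable null vector $\eta$ and a suitable $z$. By this triangular structure, $\partial_v(F_0,\dots,F_{2n-1})$ is onto $\R^{2n}$, whereas $(x,\xi)$ has dimension $2n-1$. Thus for almost every $v$ the brackets span $\R^n$ wherever $X\ne0$. Multiplying the solutions by $i$ gives the same wherever $Y\ne0$. This proves part 1.

For part 2 fix $v$ such that $b$ has no zero in $\overline\Omega$. Consider $F_j=\xi\cdot(\ad b)^jb'(x)$ with a complex unit vector $\xi$. Varying $v'$ in the direction \eqref{jet} changes $F_j$ by $z(b\cdot\eta)^j(\xi\cdot A\eta)$, and leaves $F_i$ unchanged for $i<j$. So the derivative is onto $\C^{2n}$, whereas $(x,\xi)$ has real dimension $3n-1<4n$. The set of good pairs is open, and Fubini's theorem finishes the proof.
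\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
We are in case (b) with $O=\R^n$. If $\|\psi\|_{W^{1,\infty}(\Omega)}\le M$ and $\mathcal E\le\eps$, the extension of $\psi$ by zero satisfies
\begin{equation}\label{almostlip}
|\psi(x)-\psi(y)|\le C(|x-y|+\eps)\qquad(x,y\in\R^n).
\end{equation}

\noindent{\it Part 1.} Choose $g_1$ as in part 1 of Lemma \ref{brackets}. The field $b$ is analytic, and the brackets span $\R^n$, in a connected open neighborhood $D$ of $\overline\Omega$. By Chow's theorem (\cite{Ch}), any two points of $D$ are joined by finitely many arcs of integral curves of $X$ and $Y$.

Suppose that \eqref{log} fails for $K=\overline\Omega$, and take $(\psi_k)$ and $\mu_k$ as in Section 4. This is an approximate solution in $D$. As in the proof of Proposition \ref{prop}, the set where it is negligible is invariant under the flows of $X$ and $Y$. That set contains $D\setminus\overline\Omega$, so it is all of $D$. By \eqref{almostlip} and Lemma \ref{point}, $\|\psi_k\|_{L^\infty(\Omega)}\le C/\mu_k$, a contradiction.

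If $[X,Y]$ were in the span of $X,Y$ throughout $\Omega$, all brackets would lie in that span on an open set where its dimension is constant. This is impossible for $n\ge3$. So Theorem \ref{instab} applies at some point.

\medskip
\noindent{\it Part 2.} Choose the inputs as in part 2 of Lemma \ref{brackets}. Let $\eps>0$ bound the total error in the data. We may assume $\eps\le1/2$. Put $Pf=\nabla\cdot(fb)$ and $P'f=\nabla\cdot(fb')$. The commutator $(\ad P)^jP'$ is a first order operator with principal part $(\ad b)^jb'$. Hence, near $\overline\Omega$,
$$
\partial_1+c=QP+Q'P',
$$
where $c$ is a smooth function and $Q,Q'$ are differential operators with smooth coefficients. We may take $c$ and these coefficients to be compactly supported.

Apply this identity to $\psi$ and mollify at scale $0<h\le1$. By Lemma \ref{weak}, applied to both measurements, the mollified right side is $O(\eps^{1/2}h^{-\ell})$ for a fixed $\ell$. The mollification of $c\psi$ differs from $c\psi_h$ by $O(h)$, where $\psi_h$ is the mollification of $\psi$. Therefore
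$$
|\partial_1\psi_h+c\psi_h|\le C(\eps^{1/2}h^{-\ell}+h)\quad\text{in }\R^n.
$$
Integrating in $x_1$ from outside the support gives the same bound for $|\psi_h|$. By \eqref{almostlip}, $|\psi-\psi_h|\le C(h+\eps)$. The choice $h=\eps^{1/(2\ell+2)}$ gives the estimate.
\end{proof}

\section{Uniqueness and stability for the system of viscoelasticity}

The measured wave in MRE is in fact a vector field $u=(u^1,\dots,u^n)$. For an isotropic medium with complex shear modulus $\gamma$ and Poisson ratio $\nu_0\in[0,1/2)$, it satisfies
\begin{equation}\label{lame}
\nabla\cdot\big(\gamma B(u)\big)+\omega^2\rho u=0,\qquad B(u)=\nabla u+\nabla u^T+\frac{2\nu_0}{1-2\nu_0}(\nabla\cdot u)I.
\end{equation}

\begin{theorem}{\rm(Viscoelasticity)}
Let $\omega>0$ and let $\nu_0$ be a known constant. Let $\Omega,\rho,\gamma_1,\Gamma$ and the vector valued input $g_1\not\equiv0$ be as in Assumptions 1, 2 and 3. Then both parts of the Main Theorem hold for \eqref{lame}.
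\end{theorem}

\begin{proof}
We indicate what changes. By Korn's inequality the problem is coercive, so $u_1$ is again piecewise analytic. Let $b_1,\dots,b_n$ be the rows of $B(u_1)$, and let $\sigma_j=\gamma_1b_j$. Then $\nabla\cdot\sigma_j=-\omega^2\rho u_1^j$, and Lemma \ref{weak} holds for each $b_j$.

Define $\Omega_*$ using the flux lines of all the fields $\sigma_j$. Proposition \ref{prop} remains valid, since each arc uses the equation of just one row. Lemma \ref{flux} holds for each row. Test the $j$-th row with $\overline{u_1^j}$ and sum over $j$. This gives \eqref{energy} with $A\nabla u_1\cdot\overline{\nabla u_1}$ replaced by
$$
\sum_jb_j\cdot\overline{\nabla u_1^j}\ \ge\ \tfrac12|\nabla u_1+\nabla u_1^T|^2.
$$
If $Z$ had positive measure, then $B(u_1)$ would vanish on a component of $\Omega'$. By \eqref{lame}, so would $u_1$. Displacement and traction are continuous across $S$, and together they determine the Cauchy data. As in Lemma \ref{ucp} we would get $u_1\equiv0$. Hence $Z$ has measure zero, and the argument of Section 4 applies.
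\end{proof}

\section{Appendix}

We prove Lemmas \ref{cross} and \ref{point}. For a compact set $K\subset\R^n$, let $K_r$ be its open $r$-neighborhood in $\C^n$. A quantity is called \emph{exponentially small} if it is $O(e^{-c\mu_k})$ for some $c>0$.

\begin{lemma}{\rm(Holomorphic Test Functions)}\label{test}
Let $(\psi_k)$ be negligible at every point of $K$, and let $r>0$. There are $c,C>0$ such that, for all large $k$ and all bounded holomorphic functions $h$ on $K_r$,
\begin{equation}\label{testeq}
\Big|\int_K\psi_kh\Big|\le Ce^{-c\mu_k}\sup_{K_r}|h|+C\sup_{(\partial K)_r}|h|.
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda'<\lambda$, then $G_{\lambda'}=G_{\lambda''}*G_\lambda$ for some $\lambda''>\lambda'$. By \eqref{tail}, the constant $a$ in the definition of negligibility may therefore be decreased, on any compact subset of the neighborhood and with a smaller $c$. A finite covering gives one $a>0$ such that, for $\lambda=a\mu_k$, the function $G_\lambda*\psi_k$ is exponentially small on $K$.

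Let $\delta=r/2$. The function $G_\lambda(s)G_\lambda(y)$ of $s+iy\in\C^n$ is radial and has integral one. By the mean value property and \eqref{tail}, for $x\in K$,
$$
h(x)=\int_{|s|<\delta}\int_{|y|<\delta}G_\lambda(s)G_\lambda(y)h(x+s+iy)\,dy\,ds+O\Big(e^{-\lambda\delta^2/2}\sup_{K_r}|h|\Big).
$$
Multiply by $\psi_k(x)$, integrate over $K$, and put $x'=x+s$. Up to an error of the same size, $\int_K\psi_kh$ equals
$$
\int_{\dist(x',K)<\delta}F(x')\int_{|y|<\delta}G_\lambda(y)h(x'+iy)\,dy\,dx',
$$
where
$$
F(x')=\int_{K\cap B_\delta(x')}G_\lambda(x'-x)\psi_k(x)\,dx.
$$
The function $F$ is uniformly bounded. If $B_\delta(x')\subset K$, it is exponentially small by \eqref{tail}. Otherwise $B_\delta(x')$ meets $\partial K$, and then $x'+iy\in(\partial K)_r$. This proves \eqref{testeq}.
\end{proof}

We always apply the lemma in the following way. Suppose that, for a fixed $R>0$ and all large $\lambda$, a family of holomorphic functions satisfies
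\begin{equation}\label{family}
|h_\lambda|\le e^{R\lambda}\ \text{ on }K_r,\qquad|h_\lambda|\le e^{-\lambda/R}\ \text{ on }(\partial K)_r.
\end{equation}
Then, for $\lambda=a\mu_k$ and any sufficiently small $a>0$, the integral $\int_K\psi_kh_\lambda$ is exponentially small, uniformly in the family.

\begin{lemma}\label{invar}
Negligibility is preserved by analytic changes of coordinates and by multiplication with analytic functions.
\end{lemma}

\begin{proof}
Let $(\psi_k)$ be negligible at $p$. Let $\kappa$ be an analytic diffeomorphism and $f$ an analytic function near $p$, and let $K$ be a small closed ball centered at $p$. For small $r$, and $y$ close to $\kappa(p)$, the functions
$$
h_\lambda(z)=G_\lambda(\kappa(z)-y)f(z)\det D\kappa(z)
$$
satisfy \eqref{family}. Up to sign and an exponentially small error, $\int_K\psi_kh_\lambda$ is the value at $y$ of $G_\lambda*\big((f\psi_k)\circ\kappa^{-1}\big)$.
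\end{proof}

\begin{proof}[Proof of Lemma \ref{cross}]
{\it Step 1: Normalization.} Choose analytic coordinates $(t,y)\in\R\times\R^{n-1}$ with $p=0$ and $V^-=\{t<0\}$. Let $\theta_k$ be the product of $\psi_k$, $b\cdot\nabla t$ and the Jacobian of the coordinates. Then \eqref{approx} becomes
\begin{equation}\label{normal}
\Big|\int\theta_k\,D\phi\Big|\le Ce^{-\mu_k}\|\phi\|_{W^{1,\infty}},\qquad D=\partial_t+\beta\cdot\partial_y,
\end{equation}
where $\beta$ equals an analytic function $\beta^\pm$ for $\pm t>0$. The dilation $(t,y)=(\varrho\delta t',\varrho y')$ multiplies $\beta$ by $\delta$. Taking $\varrho$ and $\delta$ small, we may assume that $\beta^\pm$ are holomorphic, with $|\beta^\pm|\le1/100$, for complex $|t|<5$, $|y|<5$, and that the real points of this set lie in $V$.

On each side, $\theta_k$ is $\psi_k$ times a nonvanishing analytic function. If $b$ is analytic, this function is analytic across $t=0$. By Lemma \ref{invar}, $(\theta_k)$ is negligible for $t<0$, and it suffices to show that it is negligible at $0$.

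\medskip
\noindent{\it Step 2: First integrals.} For real $|s|\le1$, real $|t|<4$ and complex $|y|<4$, let $w_s(t,y)$ be the value at time $s$ of the solution of $dw/d\tau=\beta(\tau,w)$ which equals $y$ at time $t$. It is Lipschitz, holomorphic in $y$, and satisfies
$$
Dw_s=0\quad(t\ne0),\qquad w_s(s,y)=y,\qquad|w_s(t,y)-y|\le1/20.
$$
Its restriction to $t<0$ extends holomorphically to complex $|t|<4$, with the same bound. To see this, follow $\beta^-$ along the segment from $t$ to $0$, and then follow $\beta$ from $0$ to $s$.

Fix a real point $(t_0,y_0)$ with $|t_0|\le1/2$ and $|y_0|\le1$. Put
$$
H_s(t,y)=G_\lambda\big(w_s(t,y)-y_0\big),\qquad h_s(t,y)=G_\lambda(t+2)H_s(t,y),
$$
and let $K=[-3,-1]\times\{|y|\le3\}$ and $r=1/20$. On $K_r$ we have $|\Im t|\le1/20$ and $|\Im w_s|\le1/10$. On $(\partial K)_r$ we have in addition $|\Re t+2|\ge19/20$ or $|\Re w_s-y_0|\ge19/20$. Hence the functions $h_s$ satisfy \eqref{family} with $R=2$, uniformly in $s$ and $y_0$. In the same way, $|H_s|\le e^{-\lambda/2}$ for large $\lambda$ at real points with $|y|\ge2$.

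\medskip
\noindent{\it Step 3: The test function.} Let $\chi(y)$ be smooth, equal to $1$ for $|y|\le2$ and supported in $|y|<3$. Put
$$
m_\lambda=\int_{-1}^1G_\lambda(\tau)\,d\tau,\qquad e_\lambda(t)=m_\lambda^{-1}\int_{-\infty}^t1_{[-3,-1]}(\tau)G_\lambda(\tau+2)\,d\tau,
$$
$$
\phi(t,y)=\chi(y)\int_{-1}^1G_\lambda(s-t_0)H_s(t,y)\big(e_\lambda(t)-1_{\{s<t\}}\big)\,ds.
$$
The last factor vanishes for $t\le-3$ and for $t>1$. So $\phi$ is a Lipschitz function supported in $[-3,1]\times\{|y|\le3\}$, and $\|\phi\|_{W^{1,\infty}}\le e^\lambda$ for large $\lambda$. Since $DH_s=0$, on this set we have
$$
D\phi=\frac{1_K}{m_\lambda}\int_{-1}^1G_\lambda(s-t_0)h_s\,ds-\chi(y)1_{\{|t|<1\}}G_\lambda(t-t_0)G_\lambda(y-y_0)+O(e^{-\lambda/4}).
$$
The error collects the term containing $\nabla\chi$ and the removal of $\chi$ from the first term.

Insert this into \eqref{normal}, with $\lambda=a\mu_k$ and $a<1/2$ small. The right side of \eqref{normal} is exponentially small. By Lemma \ref{test}, so is the contribution of the first term of $D\phi$, because $K\subset\{t<0\}$. By \eqref{tail}, the second term contributes $-(G_\lambda*\theta_k)(t_0,y_0)$, up to an exponentially small error. Hence $G_\lambda*\theta_k$ is exponentially small, uniformly for $|t_0|\le1/2$ and $|y_0|\le1$.
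\end{proof}

\begin{proof}[Proof of Lemma \ref{point}]
Let $K$ be a closed ball of small radius $\varrho$ centered at $p$. Choose a Schwartz function $f$ with integral one whose Fourier transform is supported in the unit ball. It is entire, and $|f(z)|\le Ce^{|\Im z|}$. For $|x_0-p|\le\varrho/4$ put
$$
h_\lambda(z)=\lambda^nf\big(\lambda(z-x_0)\big)e^{-\lambda(z-x_0)\cdot(z-x_0)}.
$$
If $r\le\varrho/4$, then $|h_\lambda|\le C\lambda^ne^{\lambda(r+r^2)}$ on $K_r$, with an additional factor $e^{-\lambda\varrho^2/4}$ on $(\partial K)_r$. So \eqref{family} holds for small $r$, and $\int_K\psi_kh_\lambda$ is exponentially small for $\lambda=a\mu_k$ with $a$ small. On the other hand, $\int_Kh_\lambda\to1$ uniformly in $x_0$, and
$$
\int_K|\psi_k(x)-\psi_k(x_0)|\,|h_\lambda(x)|\,dx\le CM(\lambda^{-1}+\mu_k^{-1}).
$$
Therefore $|\psi_k(x_0)|\le C/\mu_k$ for all large $k$.
\end{proof}

\end{document}
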